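# Exact removal of the longitudinal readout error in one-dimensional Bose gas interferometry

Claude

*Autonomous unpublished manuscript*

## Abstract

The relative phase of two parallel one-dimensional Bose gases is read from fringes that form after release, by which time longitudinal expansion has distorted it. This distortion is known to leading orders in the phase gradients. We show that it can be removed exactly, using the same single image. An explicit iteration converges geometrically to the in situ relative and common phases. It allows phases of any amplitude and gradient, and known, slowly varying densities that need not be equal. It is Lipschitz stable, with constants independent of the system size. The phases must have a small fourth derivative and satisfy $Q^2+\pi\kappa<\pi/2$, where $Q$ is their bandwidth and $\kappa$ their largest focusing curvature, in units of the expansion length. We prove that this threshold is sharp. For thermal sine-Gordon states with cutoff $Q$, correlation functions of every order are recovered with exponentially small bias. We also treat finite optical resolution, and prove a uniqueness theorem for finite clouds that needs neither a cutoff nor known densities.

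## 1 Introduction

Interference in time of flight (TOF) makes the phase of a quantum gas visible. For two parallel one-dimensional (1D) gases, each image yields a whole profile of the relative phase. Repeated images give its distribution functions [1] and the higher-order correlations that characterize a simulated field theory [2]. These applications identify the position of the fringes with the phase that the gases had in the trap.

That identification is approximate, because the atoms also move along the gas. The motion produces density ripples [3], and van Nieuwkerk, Schmiedmayer and Essler showed that it mixes the common phase $\phi_+$ into the image [4]. Murtadho et al. [5] computed the resulting error in the relative phase $\phi_-$,

$$\Delta\phi_-\approx\phi_+'\phi_-'-\tfrac12(\phi_-')^2\phi_-''.\tag{1}$$

Here and below, lengths are in units of $\ell_t=\sqrt{\hbar t/2m}$, which is about $2.3\,\mu$m for $^{87}$Rb at $t=15$ ms. Equation (1) was derived for uniform density, small gradients and wave numbers below 1. Ref. [5] left open whether it can correct the measured non-Gaussian correlations. Later work extracted $\phi_+$ from the ripples by linearizing the continuity equation [6]. Both results are truncated expansions without error bounds.

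Optics has related tools, and we borrow ideas from them. Intensity transport [7] and optimal transport along rays give approximate phases, which can then be refined iteratively [8,9]. Residuals can be carried back along rays [10]. Stability is known for the linearized Fresnel problem with compact support [11]. We know of no earlier theorem, in either field, that inverts the nonlinear two-gas problem with size-independent constants or locates the limit of such an inversion. This paper does both.

Section 2 sets up the model. Section 3 gives the decoder and the main theorems. Sections 4 and 5 treat physical ensembles and imaging, and Sec. 6 discusses the limitations. The proofs are in the appendices.

## 2 Interference of freely expanding 1D Bose gases

We use the model of Refs. [4,5]: classical fields, ballistic expansion, and transverse Gaussians that overlap fully. The in situ fields are $\psi_j(u)=a_j(u)e^{i\phi_j(u)}$, with $j=1,2$ and $\phi_\pm=\phi_2\pm\phi_1$. After a fraction $s\in(0,1]$ of the flight they become

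$$\Psi_j(z,s)=(U_s\psi_j)(z)=\frac1{\sqrt{4\pi i s}}\int du\;e^{i(z-u)^2/4s}\,\psi_j(u),\tag{2}$$

where $U_s=e^{-isD^2}$ and $D=-i\partial$. The image at $s=1$ is

$$\rho_{\rm TOF}(x,z)\propto e^{-x^2/\sigma_t^2}\left[n_{\rm TOF}(z)+2\,{\rm Re}\big(e^{ik_fx}W(z)\big)\right],\tag{3}$$

with transverse width $\sigma_t$, fringe wave number $k_f$, $n_{\rm TOF}=|\Psi_1|^2+|\Psi_2|^2$ and $W=\Psi_1^*\Psi_2$. The usual fit of each slice returns $n_{\rm TOF}$ and the unwrapped fringe phase $\theta=\arg W$. The readout error is $\Delta\phi_-=\phi_--\theta$.

We use the ripples through the cumulative atom number $N(z)=N_1(z,1)+N_2(z,1)$, where

$$N_j(z,s)=M_j(z)-2\int_0^s{\rm Re}\,(\Psi_j^*D\Psi_j)(z,s')\,ds',\qquad M_j(z)=\int_0^za_j^2\,du.\tag{4}$$

By the continuity equation, $\partial_zN_j=|\Psi_j|^2$. The image therefore fixes $N$ up to one constant, the net number of atoms that crossed the origin, and we count this constant as part of the data. In a finite cloud it follows from counting the atoms on one side. On a uniform ring without winding it is fixed because $N-M_1-M_2$ has zero mean. Some such reference is unavoidable, since a common boost combined with a translation leaves the image unchanged.

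As in the derivation of Eq. (1), we work in the bulk, on the whole line. This includes rings. Finite clouds are treated in Sec. 4.2.

## 3 Removing the readout phase error

Fix $Q>0$, $\kappa\ge0$, $K\ge1$ and $0\le\gamma\le1$, and measure densities in units of a reference density. We call a state *admissible* if the following hold for both gases.

- The Fourier spectrum of $\phi_j''$ lies in $[-Q,Q]$.
- The phases satisfy $-\kappa\le\phi_j''\le K$ and $|\phi_j''''|\le\gamma$.
- The amplitudes are known and satisfy $K^{-1}\le a_j\le K$. Their derivatives of orders 2 to 10 are bounded by $\gamma$.

Only $\gamma$ will be small. No bound is placed on $\phi_j$ or $\phi_j'$.

### 3.1 The error at arbitrary gradients

Let $\kappa<1/2$ and $v_j=\phi_j'$. The ray that starts at $u$ ends at $T_j(u)=u+2v_j(u)$. Its magnification $T_j'$ is at least $\mu_*=1-2\kappa$, so $T_j$ has an inverse $X_j$. Define

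$$S_j(z)=\min_u\left[\phi_j(u)+\tfrac14(z-u)^2\right],\qquad\text{so that}\quad S_j'(z)=\tfrac12\big(z-X_j(z)\big).$$

Appendix A proves the following uniform stationary-phase estimates for small $\gamma$:

$$\theta=S_2-S_1+O(\gamma),\qquad N=M_1(X_1)+M_2(X_2)+O(\gamma).\tag{5}$$

Expanding in powers of the phase gives $S=\phi-\phi'^2+2\phi'^2\phi''+\dots$, and hence

$$\phi_--(S_2-S_1)=\phi_+'\phi_-'-\tfrac12(\phi_+'^2+\phi_-'^2)\,\phi_-''-\phi_+'\phi_-'\phi_+''+\dots$$

Equation (1) keeps two terms of this series, whereas Eq. (5) sums it. For example, take uniform densities, $\phi_1=0$ and $\phi_2=\beta u^2/2$. Then $\gamma=0$, and Eq. (5) gives the exact error $\beta^2z^2/(1+2\beta)$. Equation (1) gives $\beta^2z^2(1-\beta/2)$.

### 3.2 The decoder

Choose $Q'>Q$. Let $\Pi=\chi(D)$ be a low-pass filter whose multiplier $\chi$ is smooth, even, valued in $[0,1]$, equal to 1 near $[-Q,Q]$, and supported in $(-Q',Q')$. The measured profiles $\theta^{\rm d},N^{\rm d}$ are continuous and have error

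$$\nu=\|\theta^{\rm d}-\theta\|+\|N^{\rm d}-N\|,$$

where $\|\cdot\|$ is the supremum norm.

**Initial step.** At each $z$, solve

$$\hat X_1-\hat X_2=2(\Pi\theta^{\rm d})'(z),\qquad M_1(\hat X_1)+M_2(\hat X_2)=N^{\rm d}(z).\tag{6}$$

The solution is unique because the $M_j$ are increasing. For $a_1=a_2=1$ it is $\hat X_{1,2}=N^{\rm d}/2\pm(\Pi\theta^{\rm d})'$. Set $\hat v_j(u)=(z-u)/2$, where $z$ is the smallest solution of $\hat X_j(z)=u$, and put $v_j^{(0)}=\Pi\hat v_j$.

**Correction step.** Let $\phi_j^{(n)}$ be any primitive of $v_j^{(n)}$, with ray map $T_j^{(n)}$ and inverse $X_j^{(n)}$. Compute $\theta^{(n)}$ and $N^{(n)}$ from Eqs. (2)–(4), and form the residuals $R_\theta=\theta^{\rm d}-\theta^{(n)}$ and $R_N=N^{\rm d}-N^{(n)}$. With $a_j$ evaluated at $X_j^{(n)}(z)$, set

$$g_1=-\frac{\frac12R_N+a_2^2R_\theta'}{a_1^2+a_2^2},\qquad g_2=-\frac{\frac12R_N-a_1^2R_\theta'}{a_1^2+a_2^2},\tag{7}$$

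$$v_j^{(n+1)}=\Pi\left[v_j^{(n)}+(T_j^{(n)})'\,\big(g_j\circ T_j^{(n)}\big)\right].\tag{8}$$

If the data are not differentiable, the derivative of $R_\theta$ is removed by integrating by parts against the filter.

**Output.** The estimate of the relative phase is

$$\hat\phi_-^{(n)}(u)=\phi_2^{(n)}(u)-\phi_1^{(n)}(u)+R_\theta\big(T_1^{(n)}(u)\big).\tag{9}$$

For $a_1=a_2=1$, the ray limit of Eq. (5) gives $(S_1+S_2)''=1-n_{\rm TOF}/2$. This is the Poisson equation of Ref. [6], with the propagated common phase in place of the in situ one. The initial step carries both phases back to the trap, and the correction steps remove diffraction.

### 3.3 Convergence and the sharp threshold

**Theorem 1.** *Suppose that*

$$Q^2+\pi\kappa<\pi/2.\tag{10}$$

*Choose $Q'>Q$ with $Q'^2<\pi\mu_*/2$, and a rate $r$ with $1-\cos(Q'^2/\mu_*)<r<1$. There are constants $\gamma_0,C>0$, depending only on $Q,Q',\kappa,K,\chi,r$, with the following property. For every admissible state with $\gamma\le\gamma_0$ and all data with $\nu\le\gamma_0$, the decoder is well defined, and for all $n\ge0$ and all $u$,*

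$$\|v_j^{(n)}-\phi_j'\|\le C(\gamma r^n+\nu),\tag{11}$$

$$|\hat\phi_-^{(n)}(u)-\phi_-(u)|\le C\big(1+|\phi_-'(u)|\big)(\gamma r^n+\nu).\tag{12}$$

With ideal data, the decoder therefore returns $\phi_-$ exactly (modulo the usual global $2\pi$) and $\phi_+$ up to a constant. With imperfect data, the error is proportional to $\nu$, and the constant does not grow with the length of the gas. The proof is in Appendix B.

The theorem contains the small-gradient regime of Eq. (1). Indeed, for $Q=1$, Bernstein's inequality bounds $\phi_j''$ and $\phi_j''''$ by $\|\phi_j'\|$. It also goes beyond that regime in two directions. Weak modulations may have any bandwidth below $\sqrt{\pi/2}$. Long-wavelength profiles may have arbitrarily large gradients and any focusing curvature below the caustic value $1/2$, because $\|\phi_j''''\|\le Q^2K$.

No other decoder can enlarge the open region (10), even if it also uses the fringe contrast.

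**Theorem 2.** *Let $Q,\kappa>0$ and $Q^2+\pi\kappa>\pi/2$. For every $\gamma>0$ there are two admissible states with $a_1=a_2=1$ that have the same image and the same $N$, but different relative phases.*

The two states are

$$\phi_{2,1}(u)=-\tfrac12\beta u^2\pm\alpha\cos qu,\qquad q^2=\tfrac\pi2(1-2\beta),\tag{13}$$

and the same with $\alpha\to-\alpha$. The mechanism is the quarter-Talbot conversion of a phase grating into an amplitude grating [12]. The common curvature acts as a lens and moves this resonance to lower wave number. Appendix C gives the calculation.

## 4 Reconstruction of physical quantities

### 4.1 Thermal correlation functions

Consider two gases of equal uniform density on a ring of length $L\ge1$. Let the phases have no winding and contain only modes with $|q|\le Q$. The classical thermal weight is $e^{-\mathcal H_+-\mathcal H_-}$, with

$$\mathcal H_+=\frac{\lambda_+}4\int\phi_+'^2\,du,\qquad\mathcal H_-=\frac{\lambda_-}4\int\Big(\phi_-'^2-\frac2{l_J^2}\cos\phi_-\Big)du.\tag{14}$$

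Here $\lambda_\pm$ are the thermal coherence lengths and $l_J$ is the phase-locking length. Uncoupled gases have $l_J=\infty$. Put $\lambda=\min(\lambda_+,\lambda_-)$ and assume $\lambda\ge1$.

**Corollary 3.** *Fix $Q<\sqrt{\pi/2}$. There are $c,C>0$, depending only on $Q$, such that the following holds whenever $l_J^{-2}\ln(2+L)\le c$. With ideal data, the decoder returns the exact phases except on an event of probability at most $CLe^{-c\lambda}$.*

The decoded and true distributions of $\phi_-$ are thus within $CLe^{-c\lambda}$ in total variation. This controls vertex correlators and full distribution functions. For the correlators

$$G^{(p)}=\Big\langle\prod_{i=1}^p\big[\phi_-(u_i)-\phi_-(0)\big]\Big\rangle,$$

the bias is at most $C_pL^{2p+1}e^{-c\lambda/2}$, provided that failed outputs are set to zero as described in Appendix D. Within the cutoff theory, this answers the question of Ref. [5]: the expansion error in the fourth-order correlator can be removed to all orders in $\ell_t/\lambda_T$.

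### 4.2 Finite clouds with density fluctuations

A finite cloud obeys an additional constraint, since its fields vanish outside the trap. This restores uniqueness at all wave numbers. The argument adapts vectorial phase retrieval [13,14] to Eq. (3), where the two densities are not measured separately.

Let $\psi_1,\psi_2$ be arbitrary nonzero square-integrable fields of compact support. Put $\eta_j(u)=e^{iu^2/4}\psi_j(u)$ and $\Phi_j(z)=\int e^{-izu/2}\eta_j(u)\,du$.

**Theorem 4.** *Suppose that $\Phi_1$ and $\Phi_2$ have no common nonreal zero. Then, among compactly supported pairs, the image determines $(\eta_1,\eta_2)$ up to a common constant phase, a common translation, and the twin transformation*

$$(\eta_1(u),\eta_2(u))\mapsto(\eta_2^*(-u),\eta_1^*(-u)).$$

*The hypothesis holds almost surely for the thermal phases (14) in a box, without a cutoff, at any positive temperatures, tunnel coupling and expansion time. The amplitudes may fluctuate independently of the phases.*

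The proof is in Appendix E. The known position of the trap, $[-L/2,L/2]$, fixes the translation. The twin has common phase $-\phi_+(-u)-u^2$, so it reverses the sign of

$$\phi_+(L/4)-2\phi_+(0)+\phi_+(-L/4)+L^2/16.$$

Choosing the positive sign selects the true state unless the second difference of $\phi_+$ is at most $-L^2/16$. For a $100\,\mu$m cloud of $^{87}$Rb after 15 ms, this is about $-114$ rad.

## 5 The effects of finite resolution

Suppose that the optics convolves the image along $z$ with a normalized Gaussian $B$ of known width $\sigma$. The fit then returns $B*N$ and $\arg(B*W)$. We apply the same blur when computing $\theta^{(n)}$ and $N^{(n)}$, and measure $\nu$ relative to the blurred profiles. Strongly tilted fringes are washed out, so we now also restrict the relative gradient.

**Theorem 5.** *In the setting of Theorem 1, assume also that $\|\phi_-'\|\le\sqrt\gamma$. Then Eqs. (11) and (12) hold with $\gamma r^n$ replaced by $\sqrt\gamma\,r^n$, for any rate satisfying*

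$$1-e^{-\sigma^2Q'^2/2\mu_*^2}\cos(Q'^2/\mu_*)<r<1.$$

*The constants $\gamma_0$ and $C$ now also depend on $\sigma$.*

A known blur slows the convergence and amplifies noise, but it leaves no systematic error. The proof is in Appendix F.

## 6 Summary & Discussion

The fringe phase and the density ripples of one image suffice to undo longitudinal expansion. Inside the region $Q^2+\pi\kappa<\pi/2$, the perturbative error formula can be replaced by an exact and stable reconstruction of both phases. Beyond that region, exact reconstruction of all admissible bulk states is impossible.

The results have four limitations.

1. We prove that $\gamma_0$ is positive and independent of the system size, but we do not evaluate it. We report no numerical tests.
2. Theorem 1 does not correct modes above $Q$ or unknown in situ density fluctuations. Like shot noise, they contribute to $\nu$. Experimental thermal states normally contain such modes, so Corollary 3 is a statement about the cutoff theory.
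3. Theorem 4 includes these modes and fluctuations, but it gives no stability estimate.
4. Interactions during the expansion are neglected throughout.

The counterexample (13) uses equal densities. For unequal densities, the contrast responds linearly to relative density ripples. A decoder that uses the contrast might therefore reach a wider band in deliberately imbalanced gases.

## Appendix A: Expansion around a ray

Write $\delta=\sqrt\gamma$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Constants depend only on the fixed parameters. We use two classical inequalities for bounded functions on the line. Landau's inequality is $\|g'\|^2\le2\|g\|\|g''\|$. Bernstein's inequality is $\|g'\|\le Q\|g\|$, for $g$ with spectrum in $[-Q,Q]$ [15]. They give $a',\phi'''=O(\delta)$, and show that each derivative of $\phi$ of order at least four is $O(\gamma)$.

We drop the index $j$, fix $u$ and $s\in(0,1]$, and put $z=u+2sv(u)$. Symbols without an argument are evaluated at $u$. Define

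$$\mu=1+2s\phi''\in[\mu_*,1+2K],\qquad\tau=s/\mu,$$

$$E(\xi)=\phi(u+\xi)-\phi-v\xi-\tfrac12\phi''\xi^2,$$

$$I_\beta[g]=\frac1{\sqrt{4\pi is}}\int e^{i\xi^2/4\tau+i\beta E(\xi)}g(\xi)\,d\xi,\qquad0\le\beta\le1.$$

Oscillatory integrals are defined by removing a smooth cutoff.

**Lemma A1.** *Uniformly in $u,s,\beta$, we have $|I_\beta[g]|\le C\max_{k\le9}\sup_\xi\langle\xi\rangle^{-7}|g^{(k)}(\xi)|$.*

*Proof.* Substitute $\xi=\sqrt s\,y$, and call the phase $\omega(y)$. Then $\omega'(0)=0$ and

$$\omega''=\tfrac12+s\left[(1-\beta)\phi''(u)+\beta\phi''(u+\sqrt s\,y)\right]\ge\mu_*/2.$$

All derivatives of $\omega'$ are bounded. The operator $(1+\omega'^2)^{-1}(1-i\omega'\partial_y)$ leaves $e^{i\omega}$ unchanged. Its coefficients and their derivatives are $O(\langle y\rangle^{-1})$, because $|\omega'|\ge\mu_*|y|/2$. Nine integrations by parts leave an integrand of order $\langle y\rangle^{-2}$. ∎

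The same argument justifies differentiation under the integral. Taylor's formula in $\beta$ then gives

$$I_1[g]=I_0[g]+\int_0^1I_\beta[iEg]\,d\beta=I_0[(1+iE)g]-\int_0^1(1-\beta)I_\beta[E^2g]\,d\beta.\tag{A1}$$

The Gaussian functional satisfies

$$I_0[g]=\mu^{-1/2}(U_\tau g)(0),\qquad I_0[\xi g]=2i\tau I_0[g'].\tag{A2}$$

In particular, its odd moments vanish, $I_0[\xi^2]$ is imaginary, and $I_0[1]$ and $I_0[\xi^4]$ are real.

Now perturb the gradient $v$ by a real function $f$ with spectrum in $[-Q',Q']$ and $\|f\|\le\epsilon\le1$. Let $F'=f$ and $G(\xi)=F(u+\xi)-F(u)$. Let $\Psi^f$ evolve from $ae^{i(\phi+F)}$. Since $D$ commutes with $U_s$, Eq. (2) gives

$$\Psi^f(z,s)=e^{i\Theta}P_f,\qquad(D-v)\Psi^f(z,s)=e^{i\Theta}J_f,\qquad\Theta=\phi+sv^2+F(u),$$

where

$$P_f=I_1\big[a(u+\xi)e^{iG}\big],\qquad J_f=I_1\big[\{A(\xi)+a(u+\xi)f(u+\xi)\}e^{iG}\big],$$

$$A(\xi)=a(u+\xi)\big(\phi''\xi+E'(\xi)\big)-ia'(u+\xi).$$

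**Lemma A2.** *Uniformly in $u$ and $s$,*

$$P_0=a\mu^{-1/2}+O(\gamma),\qquad J_0=O(\delta),\qquad{\rm Re}\,J_0=O(\gamma),$$

$$P_f-P_0=O(\epsilon),\qquad J_f-J_0=a\mu^{-3/2}(U_\tau f)(u)+O\big(\epsilon(\delta+\epsilon)\big).$$

*Proof.* Each bound on a function of $\xi$ below also holds for its first nine derivatives, so Lemma A1 applies. We have

$$E=O(\delta\langle\xi\rangle^3),\qquad E=\tfrac16\phi'''\xi^3+O(\gamma\langle\xi\rangle^4),\qquad A=O(\langle\xi\rangle).$$

For $g=a(u+\xi)$ and for $g=A$, the last term of Eq. (A1) is therefore $O(\gamma)$. Taylor expansion gives

$$(1+iE)\,a(u+\xi)=a+a'\xi+\tfrac i6a\phi'''\xi^3+O(\gamma\langle\xi\rangle^6),$$

$$(1+iE)A=a\phi''\xi+\big(a'\phi''+\tfrac12a\phi'''\big)\xi^2-ia'+\tfrac i6a\phi''\phi'''\xi^4+O(\gamma\langle\xi\rangle^6).$$

Apply $I_0$. The odd terms vanish. In the second line, each remaining explicit term contributes an imaginary number of size $O(\delta)$. This proves the first three claims.

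By Bernstein's inequality, all derivatives of $f$ are $O(\epsilon)$. Hence $e^{iG}-1=O(\epsilon\langle\xi\rangle)$, which gives $P_f-P_0=O(\epsilon)$. Also $e^{iG}-1-iG=O(\epsilon^2\langle\xi\rangle^2)$ and $A=a\phi''\xi+O(\delta\langle\xi\rangle^2)$. The amplitude in $J_f-J_0$ is thus

$$a\big[i\phi''\xi G+f(u+\xi)\big]+O\big(\epsilon(\delta+\epsilon)\langle\xi\rangle^3\big).$$

By the first form of Eq. (A1), replacing $I_1$ with $I_0$ costs $O(\epsilon\delta)$. By Eq. (A2), the main term equals $a(1-2\tau\phi'')\mu^{-1/2}(U_\tau f)(u)$. Finally, $1-2\tau\phi''=1/\mu$. ∎

For small $\gamma$ and $\epsilon$, the number $P_f$ stays close to a positive constant times $a$, so $\Psi^f$ has no zeros. We have the exact identities

$$\arg\Psi^f=\Theta+\arg P_f,\qquad\partial_z\ln\Psi^f=i\,(v+J_f/P_f),\tag{A3}$$

$$N^f(T(u),1)=M(u)-2\int_0^1{\rm Re}(P_f^*J_f)\,ds.\tag{A4}$$

The last one follows by differentiating the single-gas count (4) along $z=u+2sv$.

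At $s=1$ we have $\phi+v^2=S(z)$. Setting $f=0$ in Eqs. (A3) and (A4) and using Lemma A2 proves Eq. (5).

For $f\ne0$, use ${\rm Re}\,U_\tau f=\cos(\tau D^2)f$ and $d\tau/ds=\mu^{-2}$. At $z=T(u)$, now with $\mu=T'(u)$ and ${\rm sinc}\,x=\sin x/x$, we obtain

$$\partial_z(\arg\Psi^f-\arg\Psi^0)=\mu^{-1}\big[\cos(D^2/\mu)f\big](u)+O\big(\epsilon(\delta+\epsilon)\big),\tag{A5}$$

$$N^f-N^0=-2a^2\mu^{-1}\big[{\rm sinc}(D^2/\mu)f\big](u)+O\big(\epsilon(\delta+\epsilon)\big).\tag{A6}$$

Inside the Fourier multipliers, $\mu$ is held fixed.

## Appendix B: Convergence of the decoder

Let $f_j^{(n)}=v_j^{(n)}-v_j$ and $\epsilon_n=\max_j\|f_j^{(n)}\|$. Since $\Pi v_j=v_j$, each $f_j^{(n)}$ has spectrum in the support of $\chi$. While $\epsilon_n$ is small, Bernstein's inequality gives $(T_j^{(n)})'\ge\mu_*/2$, and the evolved fields have no zeros. The next step is then well defined.

**Step 1: the initial error.** We have $S_j'''=(\phi_j'''/T_j'^3)\circ X_j$, so $S_j''''=O(\gamma)$. The kernel of $\Pi$ has unit mass and vanishing higher moments. Taylor's formula therefore gives $\Pi S_j'=S_j'+O(\gamma)$.

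By Eq. (5), the true pair $(X_1,X_2)$ solves Eq. (6) up to $O(\gamma+\nu)$. Since $K^{-2}\le M_j'\le K^2$, it follows that $\hat X_j=X_j+O(\gamma+\nu)$. By continuity, $\hat X_j(z)=u$ has a solution. Every solution lies within $O(\gamma+\nu)$ of $T_j(u)$, and the smallest one is monotone in $u$, hence measurable. Thus

$$\epsilon_0\le C(\gamma+\nu).\tag{B1}$$

**Step 2: the data error.** Let $e=\theta^{\rm d}-\theta$. It enters Eq. (8) as $\Pi[w\,(e\circ T_j^{(n)})']$, where the weight $w$ and its derivative are bounded. Integration by parts bounds this term by $C\nu$. The error in $N^{\rm d}$ also contributes $O(\nu)$. We omit both terms until Eq. (B3).

**Step 3: freezing the coefficients.** Fix an image point $z_0$. Define the following from the true state:

$$u_j=X_j(z_0),\qquad\mu_j=T_j'(u_j),\qquad p_j=\frac{a_j(u_j)^2}{a_1(u_1)^2+a_2(u_2)^2}.$$

Rescale the errors by setting $h_j^{(n)}(\zeta)=\mu_j^{-1}f_j^{(n)}(u_j+\zeta/\mu_j)$.

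At $z=z_0+\zeta$ we have $X_j(z)=u_j+\zeta/\mu_j+O(\delta\zeta^2)$. The magnifications and amplitudes differ from their frozen values by $O(\delta|\zeta|)$, and $X_j^{(n)}=X_j+O(\epsilon_n)$.

The bracketed functions in Eqs. (A5) and (A6) are $O(\epsilon_n)$, as are their derivatives in $u$ and $\mu$. To see this, cut off the multipliers smoothly outside the spectrum of $f$, so that their kernels are integrable. Inserting Eqs. (A5) and (A6) into Eq. (7) therefore gives, for $g=(g_1,g_2)$,

$$g(z_0+\zeta)=-\big[\mathsf L(D)h^{(n)}\big](\zeta)+O\big(\epsilon_n(\delta+\epsilon_n)\langle\zeta\rangle^2\big),$$

$$\mathsf L(k)=\begin{pmatrix}p_1b_1+p_2c_1&p_2(b_2-c_2)\\p_1(b_1-c_1)&p_2b_2+p_1c_2\end{pmatrix},\tag{B2}$$

where $c_j=\cos(\mu_jk^2)$ and $b_j={\rm sinc}(\mu_jk^2)$.

At $u=u_j+\zeta/\mu_j$, the displacement $T_j^{(n)}(u)-z_0$ equals $\zeta+O(\delta\zeta^2+\epsilon_n)$ and is also $O(\langle\zeta\rangle)$. Moreover, $(T_j^{(n)})'(u)=\mu_j+O(\delta|\zeta|+\epsilon_n)$. Convolution with the kernel of $\Pi$ preserves bounds by $\langle\zeta\rangle^2$. Equation (8) becomes

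$$h^{(n+1)}=\mathsf A(D)h^{(n)}+e^{(n)},\qquad|e^{(n)}(\zeta)|\le C\langle\zeta\rangle^2\big[\epsilon_n(\delta+\epsilon_n)+\nu\big],\tag{B3}$$

with

$$\mathsf A(k)={\rm diag}\big(\chi(\mu_jk)\big)\,\big(1-\mathsf L(k)\big)\,{\rm diag}\big(\tilde\chi(\mu_jk)\big).$$

Here $\tilde\chi$ is a smooth cutoff valued in $[0,1]$, equal to 1 near the support of $\chi$, and supported in $[-Q',Q']$. It acts as the identity on $h^{(n)}$.

**Step 4: contraction.** Column $j$ of $\mathsf A(k)$ vanishes unless $|\mu_jk|\le Q'$. In that case $\mu_jk^2\le Q'^2/\mu_*<\pi/2$, so $0<c_j\le b_j\le1$. The absolute values in the first column of $1-\mathsf L$ then sum to

$$(1-p_1b_1-p_2c_1)+p_1(b_1-c_1)=1-c_1.$$

Those in the second column sum to $1-c_2$. Whatever the two densities and magnifications, the $\ell^1$ operator norm obeys

$$\|\mathsf A(k)\|_{1\to1}\le r_0:=1-\cos(Q'^2/\mu_*)<1.\tag{B4}$$

The matrix $\mathsf A$ is smooth and compactly supported, uniformly in $z_0$. Thus $\mathsf A^n$ and its first four derivatives are $O((1+n)^4r_0^n)$. The kernel of $\mathsf A(D)^n$ is consequently bounded by $C(1+n)^4r_0^n\langle\zeta\rangle^{-4}$, which is integrable against $\langle\zeta\rangle^2$.

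Choose $r_1\in(r_0,r)$. Iterate Eq. (B3), evaluate at $\zeta=0$, and take the supremum over $z_0$. For some $C_1\ge1$ this gives

$$\epsilon_n\le C_1r_1^n\epsilon_0+C_1\sum_{i<n}r_1^{n-1-i}\big[(\delta+\epsilon_i)\epsilon_i+\nu\big].$$

We claim that

$$\epsilon_n\le2C_1r^n\epsilon_0+\frac{2C_1\nu}{1-r_1}.\tag{B5}$$

Assume this for all $i<n$. By Eq. (B1), a sufficiently small $\gamma_0$, independent of $n$, ensures $C_1(\delta+\epsilon_i)\le(r-r_1)/2$. Now use

$$\sum_{i<n}r_1^{n-1-i}r^i\le\frac{r^n}{r-r_1},\qquad\sum_{i<n}r_1^{n-1-i}\le\frac1{1-r_1}.$$

This gives Eq. (B5) for $n$. All iterates therefore stay in the range where the estimates apply, and Eq. (11) follows.

**Step 5: the phase itself.** Put $F_j=\phi_j^{(n)}-\phi_j$ and $z=T_1^{(n)}(u)$. By Eq. (A3) and Lemma A2,

$$R_\theta(z)=-F_2(X_2(z))+F_1(X_1(z))+O(\epsilon_n+\nu).$$

We have $|X_1(z)-u|\le C\epsilon_n$ and $|X_2(z)-u|\le C(|\phi_-'(u)|+\epsilon_n)$. Since $\|F_j'\|\le\epsilon_n$, substitution into Eq. (9) proves Eq. (12). ∎

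## Appendix C: Indistinguishable states

Under the hypothesis of Theorem 2, we can choose $0\le\beta<\min(\kappa,1/2)$ such that the wave number in Eq. (13) satisfies $q\le Q$. For small $\alpha\ne0$, both states are admissible.

Put $\mu=1-2\beta$ and $g(u)=\alpha\cos qu$. Completing the square in Eq. (2) gives

$$\Psi_{2,1}(z,1)=\mu^{-1/2}e^{-i\beta z^2/2\mu}\,\big(U_{1/\mu}e^{\pm ig}\big)(z/\mu).$$

The operator $U_{1/\mu}$ multiplies the harmonic $e^{ilqu}$ by $e^{-i\pi l^2/2}$. This factor is 1 for even $l$ and $-i$ for odd $l$. The function $\cos g$ has only even harmonics, and $\sin g$ has only odd ones. Hence $U_{1/\mu}e^{\pm ig}=\cos g\pm\sin g$, and

$$n_{\rm TOF}=2/\mu,\qquad W=\mu^{-1}\cos\big(2g(z/\mu)\big).$$

Both are even in $\alpha$. So is $N$, because reversing $\alpha$ only exchanges the gases. The relative phase $\phi_-=2\alpha\cos qu$ is odd in $\alpha$. ∎

## Appendix D: Thermal states

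Fix $\kappa>0$ satisfying Eq. (10), and take $K=1$. Let $g_0=\min(\kappa,\gamma_0/Q^2)$. By Bernstein's inequality, Theorem 1 applies whenever $\|\phi_\pm''\|\le g_0$. We bound the probability that this fails for $\phi=\phi_-$. The case of $\phi_+$ is the same with $l_J=\infty$.

Fix $u_0$, and let $h(u)=L^{-1}\sum_{|q|\le Q}e^{iq(u-u_0)}$ be the Dirichlet kernel. It satisfies $\int h^2\le C$ and $\int|h|\le C\ln(2+L)$. The derivative of $\mathcal H_-$ in the direction $h$ is

$$Y=\frac{\lambda_-}2\Big[-\phi''(u_0)+l_J^{-2}\int h\sin\phi\,du\Big].$$

The second derivative is at most $\frac12\lambda_-(Q^2+l_J^{-2})\int h^2\le C\lambda_-$. Shift invariance of the integration measure gives, for every real $\beta$,

$$1=\big\langle e^{\mathcal H_-(\phi)-\mathcal H_-(\phi-\beta h)}\big\rangle\ge e^{-C\lambda_-\beta^2/2}\,\langle e^{\beta Y}\rangle.$$

Markov's inequality yields $\Pr(|Y|>y)\le2e^{-y^2/2C\lambda_-}$.

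Choose the constant in the hypothesis so that $l_J^{-2}\int|h|\le g_0/4$. For $g\ge g_0$, the event $|\phi''(u_0)|>g/2$ then implies $|Y|>\lambda_-g/8$.

Take a grid of at most $QL+1$ points with spacing at most $1/Q$. By Bernstein's inequality, $\|\phi''\|$ is at most twice its maximum on the grid. A union bound gives

$$\Pr(\|\phi''\|>g)\le CLe^{-c'\lambda g^2},\qquad g\ge g_0.\tag{D1}$$

Taking $g=g_0$ proves Corollary 3.

For $G^{(p)}$, replace the output by zero unless the iteration converges to a periodic profile with curvature bounded by $g_0$. Any periodic profile obeys $|\phi(u)-\phi(0)|\le L^2\|\phi''\|$, and Eq. (D1) gives $\langle\|\phi''\|^{2p}\rangle\le C_pL$. The Cauchy–Schwarz inequality on the exceptional event bounds the bias by $C_pL^{2p+1}e^{-c\lambda/2}$. ∎

## Appendix E: Uniqueness for finite clouds

Equation (2) reads $\Psi_j=(4\pi i)^{-1/2}e^{iz^2/4}\Phi_j$. The $\Phi_j$ are entire functions of exponential type. Write $\Phi^\#(z)=\Phi(z^*)^*$. By analytic continuation, the image determines

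$$\Sigma=\Phi_1^\#\Phi_1+\Phi_2^\#\Phi_2,\qquad Z=\Phi_1^\#\Phi_2.$$

Since $(\Phi_1^\#\Phi_1-\Phi_2^\#\Phi_2)^2=\Sigma^2-4ZZ^\#$, it also determines this entire difference up to one global sign. The twin transformation reverses that sign and preserves $\Sigma$ and $Z$.

After taking the twin if necessary, any other solution obeys $\tilde\Phi_i^\#\tilde\Phi_j=\Phi_i^\#\Phi_j$ for all $i,j$. The meromorphic function $H=\tilde\Phi_1/\Phi_1$ then satisfies $HH^\#=1$ and $\tilde\Phi_2=H\Phi_2$.

A pole of $H$ would be a common zero of $\Phi_1$ and $\Phi_2$. It could not be real, because $|H|=1$ on the real axis. So $H$ is entire, and $HH^\#=1$ shows that it has no zeros. Comparing the Hadamard factorizations [15] of $\Phi_1$ and $\tilde\Phi_1$ gives $H=e^{i(\alpha+\beta z)}$, with $\alpha$ and $\beta$ real. This is a constant phase and a translation.

For the thermal statement, the shift $\phi_2\mapsto\phi_2+cu$ translates the zeros of $\Phi_2$ by $2c$. Both zero sets are countable. For every realization, common zeros therefore occur for only countably many $c$. By Fubini's theorem, there is a fixed $c$ for which the shifted fields almost surely have none.

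Without a cutoff, the law (14) in a box has a strictly positive density with respect to two Brownian motions with random offsets. By the Cameron–Martin theorem, adding $cu$ to both $\phi_\pm$ preserves its null sets. The unshifted fields thus almost surely have no common zeros either. ∎

## Appendix F: Gaussian blur

The assumption $\|\phi_-'\|\le\delta$ gives $S_2'-S_1'=(X_1-X_2)/2=O(\delta)$. By Eq. (A3) and Lemma A2, $(\ln\Psi_j)'=iS_j'+O(\delta)$. Hence $(\ln W)'=O(\delta)$ and $N''=O(\delta)$. The blur changes $\theta$ and $N$ by $O(\delta)$, so Step 1 of Appendix B gives $\epsilon_0\le C(\delta+\nu)$.

Put $\Lambda=\ln(W^{(n)}/W)$ and $W_\beta=We^{\beta\Lambda}$ for $0\le\beta\le1$. The same equations give $\Lambda'=O(\epsilon_n)$, and so

$$|W_\beta(z+\xi)/W_\beta(z)-1|\le C(\delta+\epsilon_n)|\xi|e^{|\xi|}.$$

This bound is integrable against $B$. It follows that $B*W_\beta$ has no zeros, and that

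$$\partial_\beta\ln(B*W_\beta)(z)=\Lambda(z)+\frac{\int B(\xi)W_\beta(z+\xi)\,[\Lambda(z+\xi)-\Lambda(z)]\,d\xi}{\int B(\xi)W_\beta(z+\xi)\,d\xi}=(B*\Lambda)(z)+O\big(\epsilon_n(\delta+\epsilon_n)\big).$$

Integrate over $\beta$ and take imaginary parts. The blurred phase residual equals $B*(\theta-\theta^{(n)})$ up to a uniform error $O(\epsilon_n(\delta+\epsilon_n)+\nu)$, which Step 2 handles. The blur acts linearly on $N$.

Step 3 therefore holds with $\mathsf L(k)$ replaced by $e^{-\sigma^2k^2/2}\mathsf L(k)$. The column sums in Step 4 become $1-e^{-\sigma^2k^2/2}c_j$, with $|k|\le Q'/\mu_*$. The rest of Appendix B is unchanged. ∎
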